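\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[english]{babel}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The symbols of composition operators between Gelfand-Shilov classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize, by pointwise bounds on their derivatives, the smooth maps $\psi:\R^n\to\R^m$ for which $f\mapsto f\circ\psi$ sends one Gelfand-Shilov class into another. The classes may be of Beurling or Roumieu type, and the weights need not be subadditive, strong or non-quasianalytic. For the classical spaces $\Sigma_d$ and $\Sc_d$ the conditions are given in closed form for all admissible indices. We also identify the weights that force $\psi'$ to be bounded, and the exact loss of regularity caused by a polynomial map.
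\end{abstract}

\section{Introduction}

The purpose of this paper is to describe all the maps $\psi$ for which the composition operator $C_\psi f=f\circ\psi$ acts between two Gelfand-Shilov classes. We call such maps symbols. For the Schwartz class the problem was solved by Galbis and Jord\'a \cite{gj}; see \cite{ajk,dn} for extensions. The ultradifferentiable case was first considered by Ariza, Fern\'andez and Galbis \cite{afg}. They proved that a symbol for $\Sigma_d(\R)$, $d>1$, has a bounded derivative, gave sufficient conditions for subadditive weights, and found the loss of Gevrey regularity caused by a polynomial. Iterates were then studied in \cite{aa,afg2}, and sufficient conditions on modulation spaces were obtained in \cite{afg3}. Recently Ariza \cite{ariza} showed that every symbol for $\Sigma_d(\R)$ satisfies $|\psi''(x)|\le C_\varepsilon(1+|x|)^{1-\frac1d+\varepsilon}$ for all $\varepsilon>0$, and constructed one for which $\psi''$ has growth of order $1-\frac1d$. As he points out, no characterization was known even for this space.

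Theorem \ref{th:main} gives a characterization for every pair of weights, in all dimensions and for both types of classes. In the case just mentioned it says that $C_\psi(\Sigma_d(\R))\subset\Sigma_d(\R)$ if, and only if, $|x|=O(1+|\psi(x)|)$ and for every $h>0$ there is $C>0$ with
$$
|\psi^{(\ell)}(x)|\le C h^\ell\,\ell!\,\Big(C(1+|x|)^{\frac1d}+\ell\Big)^{(d-1)(\ell-1)},\qquad \ell\in\N,\ x\in\R.
$$
For $\ell=1$ this is \cite[Theorem 3.9]{afg}, and for $\ell=2$ it is Ariza's estimate with $\varepsilon=0$. Necessity is proved in Section 2 and sufficiency in Section 3. In Section 4 we put the conditions in closed form for Gevrey and logarithmic weights. In Section 5 we show that all the symbols of a class have bounded derivative exactly when the weight is not slowly varying, and we settle the case of polynomial maps for arbitrary weights.

As in \cite{afg,ariza}, we test the operator on translated functions with prescribed jets. We do not, however, use the Borel map or isolate a term in Fa\`a di Bruno's formula. Our jets are those of exponentials, a choice that goes back to Beurling and Helson \cite{bh}; estimates for $e^{i\xi\psi}$ are used in \cite{afg3} to obtain sufficient conditions. The main point is that the Taylor polynomials of $e^{i\xi\psi}$ and $e^{-i\xi\psi}$ are almost inverse to each other. They therefore have no zeros on a polydisc of controlled size, and $\psi$ can be recovered with the Borel-Carath\'eodory inequality, as in the proof of Hadamard's factorization theorem.

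\subsection{Weights and spaces}

The Beurling and Roumieu cases are treated together. Where they differ, the Roumieu version is given in brackets.

\begin{definition}
A {\it weight} is a continuous non-decreasing function $\omega:[0,\infty[\to[0,\infty[$ that vanishes on $[0,1]$ and satisfies
\begin{itemize}
\item[(w1)] $\omega(2t)=O(\omega(t))$ as $t\to\infty$,
\item[(w2)] $\log t=o(\omega(t))$ as $t\to\infty$,
\item[(w3)] $v\mapsto\omega(e^v)$ is convex,
\item[(w4)] $\omega(t)=o(t^2)$ [Roumieu: $\omega(t)=O(t^2)$] as $t\to\infty$.
\end{itemize}
\end{definition}

The non-quasianalytic weights of \cite{bmt}, which are those used in \cite{afg}, are $o(t)$. So they are all included, after replacing $\omega$ by $\max(0,\omega-\omega(1))$, which does not change the spaces. For a vector $x$ we write $\omega(x)=\omega(|x|)$ and $\la x\ra=\max(1,|x|)$. For $\lambda>0$ and $j\in\N_0$ we put
$$
W_{\omega,\lambda}(j):=\sup_{t\ge1}t^je^{-\lambda\omega(t)}.
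$$
In the usual notation this is $\exp(\lambda\varphi_\omega^*(j/\lambda))$.

\begin{definition}
For $f\in C^\infty(\R^m)$ let
$$
\|f\|_{\omega,\lambda}:=\sup_{\beta\in\N_0^m}\sup_{y\in\R^m}\frac{|\partial^\beta f(y)|\,e^{\lambda\omega(y)}}{W_{\omega,\lambda}(|\beta|)}.
$$
The Beurling class $\Sc_{(\omega)}(\R^m)$ is defined by requiring $\|f\|_{\omega,\lambda}<\infty$ for all $\lambda>0$, and the Roumieu class $\Sc_{\{\omega\}}(\R^m)$ by requiring it for some $\lambda>0$. We write $\Sc_{[\omega]}$ for either of them.
\end{definition}

These norms increase with $\lambda$. The first space is a Fr\'echet space, and the second is an inductive limit of Banach spaces. The weight $\max(0,t^{1/d}-1)$ gives the classical spaces $\Sigma_d$ (Beurling type, $d>\frac12$) and $\Sc_d$ (Roumieu type, $d\ge\frac12$). For the remaining values of $d$ the classical spaces are trivial.

The following facts are standard (compare \cite{bmt}).

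\begin{lemma}\label{lem:W}
Let $\omega$ be a weight and $\lambda>0$.
\begin{itemize}
\item[(i)] $t^j\le W_{\omega,\lambda}(j)e^{\lambda\omega(t)}$ for all $t\ge0$, with equality for some $t\ge1$. Moreover $W_{\omega,\lambda}(0)=1$ and $W_{\omega,\lambda}(j)^{1/j}$ is non-decreasing in $j$.
\item[(ii)] For every $A\ge1$ there is $L\ge1$, independent of $\lambda$, such that $\omega(At)\le L(1+\omega(t))$ and $A^jW_{\omega,\lambda}(j)\le e^\lambda W_{\omega,\lambda/L}(j)$ for all $t$ and $j$.
\item[(iii)] If $t\ge1$ and $t^j\le BW_{\omega,\lambda}(j)$ for all $j\in\N_0$, then $\lambda\omega(t)\le\log B+\log t$.
\item[(iv)] If $\tau_j\ge0$ and $\omega(\tau_j)=o(j)$ [Roumieu: $O(j)$], then $\tau_j^j=O(W_{\omega,\lambda}(j))$ for every $\lambda$ [every small $\lambda$].
\end{itemize}
\end{lemma}
\begin{proof}
(i) follows from the definition and (w2). The first inequality in (ii) follows from (w1). It gives $A^jt^je^{-\lambda\omega(t)}\le e^\lambda(At)^je^{-\lambda\omega(At)/L}$, hence the second one.

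For (iii), let $p\ge0$ be the right derivative of $v\mapsto\lambda\omega(e^v)$ at $\log t$. By (w3), $\tau^pe^{-\lambda\omega(\tau)}$ is maximal at $\tau=t$. So $W_{\omega,\lambda}(j)\le t^{j+1}e^{-\lambda\omega(t)}$ for $j=\lfloor p\rfloor$, and (iii) follows.

For (iv), apply (i) with $t=e\tau_j$ and note that $\lambda\omega(e\tau_j)-j$ is bounded above.
\end{proof}

\subsection{The conditions on the symbol}

From now on $\omega$ and $\sigma$ are weights, $\psi:\R^n\to\R^m$ is smooth and $|\psi'(x)|:=\max_i|\partial_i\psi(x)|$. We are interested in the inclusion
\begin{equation}\label{eq:incl}
C_\psi\big(\Sc_{[\omega]}(\R^m)\big)\subset\Sc_{[\sigma]}(\R^n),
\end{equation}
where both spaces are of the same type. For $j\in\N$ and $s\ge1$ we put (with $\sup\emptyset=0$)
$$
N_\psi(j,s):=\sup\left\{\Big(s\,j^{|\alpha|-1}\,\frac{|\partial^\alpha\psi(x)|}{\alpha!}\Big)^{\frac1{|\alpha|}}:\ 1\le|\alpha|\le j,\ |\psi(x)|\le s\right\}.
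$$
We consider the following conditions.
\begin{itemize}
\item[(A)] There is $C_0>0$ such that $\sigma(x)\le C_0(1+\omega(\psi(x)))$ for all $x\in\R^n$.
\item[(B)] For every $\mu>0$ there are $\lambda>0$ and $C\ge1$ [Roumieu: for every $\lambda>0$ there are $\mu>0$ and $C\ge1$] such that
\begin{equation}\label{eq:B}
N_\psi(j,s)^j\le C\,W_{\sigma,\mu}(j)\,e^{\lambda\omega(s)},\qquad j\in\N,\ s\ge1.
\end{equation}
\end{itemize}
Inequality (\ref{eq:B}) is a pointwise bound on each derivative separately. It says that
\begin{equation}\label{eq:pointwise}
\frac{|\partial^\alpha\psi(x)|}{\alpha!}\le\frac js\Big(\frac\rho j\Big)^{|\alpha|},\qquad\rho=\big(C\,W_{\sigma,\mu}(j)e^{\lambda\omega(s)}\big)^{\frac1j},
\end{equation}
whenever $j\ge|\alpha|\ge1$ and $s\ge\la\psi(x)\ra$.

\section{Necessary conditions}

For $z\in\C^n$ we write $\|z\|=\max_i|z_i|$. We use the Borel-Carath\'eodory inequality \cite[\S5.5]{titchmarsh} in the following form: if $U$ is holomorphic for $|\zeta|\le r$, $U(0)=0$ and $\re U\le M$, then $|U(\zeta)|\le2M$ for $|\zeta|\le r/2$.

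\begin{lemma}\label{lem:log}
Let $u$ be a smooth complex function near $0\in\R^n$ with $u(0)=0$. Let $j\in\N$, $B\ge1$ and $\rho>0$ be such that, for both signs,
$$
|\partial^\alpha(e^{\pm u})(0)|\le B\rho^{|\alpha|},\qquad|\alpha|\le j.
$$
Then, with $A_n=16ne^3$,
$$
\frac{|\partial^\alpha u(0)|}{\alpha!}\le j\Big(\frac{A_nB^{3/j}\rho}{j}\Big)^{|\alpha|},\qquad1\le|\alpha|\le j.
$$
\end{lemma}
\begin{proof}
Let $Q_\pm$ be the Taylor polynomials of order $j$ of $e^{\pm u}$ at the origin, regarded as functions on $\C^n$. We put $r=j/(n\rho)$ and $E=eB^{1/j}$. For $\|z\|\le r$ we have
$$
|Q_\pm(z)|\le Be^{n\rho r}=E^j.
$$
Since $e^ue^{-u}=1$, the polynomial $Q_+Q_--1$ has no terms of degree at most $j$. Schwarz's lemma, applied on each complex line through the origin, gives
$$
|Q_+(z)Q_-(z)-1|\le2E^{2j}\Big(\frac{\|z\|}{r}\Big)^{j}\le\frac12\qquad\mbox{for }\|z\|\le r_1:=\frac r{4E^2}.
$$
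Hence $Q_+$ has no zeros on this polydisc. It has there a holomorphic logarithm $U$ with $U(0)=0$ and $\re U\le j\log E\le jE$. The Borel-Carath\'eodory inequality, again on each line, gives $|U(z)|\le2jE$ for $\|z\|\le r_1/2$.

The functions $U$ and $u$ have the same Taylor polynomial of order $j$. By Cauchy's inequalities, for $1\le|\alpha|\le j$,
$$
\frac{|\partial^\alpha u(0)|}{\alpha!}\le2jE\Big(\frac{8nE^2\rho}{j}\Big)^{|\alpha|}\le j\Big(\frac{16nE^3\rho}{j}\Big)^{|\alpha|}.\qedhere
$$
\end{proof}

Quasianalytic classes contain no cut-off functions. As a substitute we use
$$
g_j(y):=e^{-|y|^2}\sum_{k=0}^j\frac{|y|^{2k}}{k!},\qquad y\in\R^m,
$$
which satisfies $g_j(y)=1+O(|y|^{2j+2})$ at the origin.

\begin{lemma}\label{lem:test}
There is $L\ge1$ with the following property. For every $\lambda>0$ [every small $\lambda>0$] there is $C_\lambda$ such that the function $f(y)=e^{i\xi\cdot(y-y_0)}g_j(y-y_0)$ satisfies
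$$
\|f\|_{\omega,\lambda}\le C_\lambda2^je^{L\lambda\omega(s)}
$$
whenever $j\in\N$, $\xi,y_0\in\R^m$ and $s\ge\max(1,|\xi|,|y_0|)$.
\end{lemma}
\begin{proof}
Since $\sum_{k\le j}t^k/k!\le2^je^{t/2}$ for $t\ge0$, the entire extension of $g_j$ satisfies
$$
|g_j(w)|\le2^j\exp\big(-\tfrac12|\re w|^2+\tfrac32|\im w|^2\big).
$$
So, on the polydisc with center $y\in\R^m$ and radius $r$,
$$
|f|\le2^j\exp\big(\sqrt m\,sr+2mr^2-\tfrac14|y-y_0|^2\big).
$$
For $k=|\beta|\ge1$ we take $r=k/\max(s,\sqrt k)$, so that $sr\le k$ and $r^2\le k$. Cauchy's inequalities give, with $A=e^{3m}$,
$$
|\partial^\beta f(y)|\le2^j\max(As,A\sqrt k)^k\,e^{-\frac14|y-y_0|^2}.
$$
This also holds for $k=0$. By (w4) and Lemma \ref{lem:W}(i),(iv),
$$
\max(As,A\sqrt k)^k\le CW_{\omega,\lambda}(k)e^{\lambda\omega(As)}.
$$
Moreover $\omega(y)\le\omega(2s)+\omega(2|y-y_0|)$, and $\lambda\omega(2t)-t^2/4$ is bounded above by (w4). Therefore $\|f\|_{\omega,\lambda}\le C'2^je^{2\lambda\omega(As)}$, and we conclude with Lemma \ref{lem:W}(ii).
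\end{proof}

For non-quasianalytic weights of Beurling type in one variable, the necessity of (A) is \cite[Proposition 3.11]{afg}.

\begin{proposition}\label{prop:nec}
The inclusion (\ref{eq:incl}) implies (A) and (B).
\end{proposition}
\begin{proof}
We first obtain an estimate
\begin{equation}\label{eq:cont}
\|f\circ\psi\|_{\sigma,\mu}\le C\|f\|_{\omega,\lambda}.
\end{equation}
In the Beurling case we fix any $\mu$. The left-hand side is a finite, lower semicontinuous seminorm on a Fr\'echet space, so (\ref{eq:cont}) holds on $\Sc_{(\omega)}$ for some $\lambda$ and $C$. In the Roumieu case we fix any small $\lambda$. The Banach space $\{f:\|f\|_{\omega,\lambda}<\infty\}$ is the union of the closed absolutely convex sets $\{f:\|f\circ\psi\|_{\sigma,1/k}\le k\}$, $k\in\N$. By Baire's theorem, (\ref{eq:cont}) holds on it for some $\mu$ and $C$.

We now fix $x\in\R^n$, $s\ge\la\psi(x)\ra$, $j\in\N$ and a unit vector $v\in\R^m$, and put
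$$
u(z)=is\,v\cdot\big(\psi(x+z)-\psi(x)\big).
$$
Let $f_\pm$ be the functions of Lemma \ref{lem:test} for $y_0=\psi(x)$ and $\xi=\pm sv$. Then $f_\pm(\psi(x+z))$ and $e^{\pm u(z)}$ have the same derivatives of order at most $j$ at $z=0$. From (\ref{eq:cont}) we get $C_1\ge1$, independent of $x,s,j,v$, such that
\begin{equation}\label{eq:exp}
|\partial^\alpha(e^{\pm u})(0)|\le Be^{-\mu\sigma(x)}W_{\sigma,\mu}(|\alpha|),\quad|\alpha|\le j,\qquad B:=C_12^je^{L\lambda\omega(s)}.
\end{equation}
The choice $\alpha=0$, $j=1$, $s=\la\psi(x)\ra$ gives (A).

Next, by (\ref{eq:exp}) and Lemma \ref{lem:W}(i), Lemma \ref{lem:log} applies with $\rho=W_{\sigma,\mu}(j)^{1/j}$. Taking the supremum over $v$, $\alpha$ and $x$ we obtain $N_\psi(j,s)\le A_nB^{3/j}\rho$. Hence
$$
N_\psi(j,s)^j\le C_1^3(8A_n)^jW_{\sigma,\mu}(j)e^{3L\lambda\omega(s)}\le C_1^3e^\mu\,W_{\sigma,\mu/L'}(j)\,e^{3L\lambda\omega(s)},
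$$
where $L'$ is given by Lemma \ref{lem:W}(ii). Since $L$ and $L'$ do not depend on $\lambda$ or $\mu$, this proves (B) in both cases.
\end{proof}

\begin{corollary}\label{cor:first}
If (\ref{eq:incl}) holds, then there is $C>0$ such that
$$
\sigma\big(s|\psi'(x)|\big)\le C(1+\omega(s)),\qquad x\in\R^n,\ s\ge\la\psi(x)\ra.
$$
\end{corollary}
\begin{proof}
We may assume $t:=s|\psi'(x)|\ge1$. We have $t\le N_\psi(j,s)$ for all $j\in\N$. So (\ref{eq:B}) and Lemma \ref{lem:W}(iii) give $\mu\sigma(t)\le\log C+\lambda\omega(s)+\log t$. The last term is absorbed by (w2).
\end{proof}

\section{Sufficient conditions and the characterization}

\begin{proposition}\label{prop:suf}
There is $L\ge1$, depending only on $\sigma$, $n$ and $m$, with the following property. Assume (A), and assume that (\ref{eq:B}) holds for some $\lambda,\mu,C$. If $0<\mu'\le\mu/L$ and $\nu\ge\lambda+C_0\mu'$, then there is $C'$ such that $\|f\circ\psi\|_{\sigma,\mu'}\le C'\|f\|_{\omega,\nu}$ for all $f\in C^\infty(\R^m)$.
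\end{proposition}
\begin{proof}
Let $\|f\|_{\omega,\nu}\le1$. We fix $x\in\R^n$ and $\gamma\in\N_0^n$ with $j=|\gamma|\ge1$, and put $y=\psi(x)$ and
$$
P(z)=\sum_{1\le|\alpha|\le j}\frac{\partial^\alpha\psi(x)}{\alpha!}z^\alpha,\qquad F_k(z)=\sum_{|\beta|=k}\frac{\partial^\beta f(y)}{\beta!}P(z)^\beta.
$$
By Taylor's formula, $\partial^\gamma(f\circ\psi)(x)=\sum_{k=1}^j\partial^\gamma F_k(0)$. We estimate each $F_k$ on its own polydisc.

Given $k$, we choose $t\ge1$ with $W_{\omega,\nu}(k)=t^ke^{-\nu\omega(t)}$ and put $s=\max(t,|y|)$. Since $\omega(s)\le\omega(t)+\omega(y)$,
$$
|\partial^\beta f(y)|\le t^ke^{-\nu\omega(t)-\nu\omega(y)}\le s^ke^{-\nu\omega(s)},\qquad|\beta|=k.
$$
Let $\rho$ be as in (\ref{eq:pointwise}) for these $j$ and $s$. There are at most $n^\ell$ multi-indices of length $\ell$. So, for $\|z\|\le j/(2n\rho)$, each component of $P(z)$ has modulus at most $\frac js\sum_{\ell\ge1}2^{-\ell}=\frac js$, and therefore
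$$
|F_k(z)|\le e^{-\nu\omega(s)}\frac{(mj)^k}{k!}.
$$
By Cauchy's inequalities and $\gamma!\le j^j$,
$$
|\partial^\gamma F_k(0)|\le(2n\rho)^je^{-\nu\omega(s)}\frac{(mj)^k}{k!}=C(2n)^jW_{\sigma,\mu}(j)e^{-(\nu-\lambda)\omega(s)}\frac{(mj)^k}{k!}.
$$
As $\omega(s)\ge\omega(y)$, summing over $k$ gives
$$
|\partial^\gamma(f\circ\psi)(x)|\le C(2ne^m)^jW_{\sigma,\mu}(j)\,e^{-(\nu-\lambda)\omega(\psi(x))}.
$$
This is also true for $\gamma=0$. Let $L$ be given by Lemma \ref{lem:W}(ii) for $\sigma$ and $A=2ne^m$. By (A), the right-hand side is at most $Ce^{\mu+C_0\mu'}W_{\sigma,\mu'}(j)e^{-\mu'\sigma(x)}$.
\end{proof}

\begin{theorem}\label{th:main}
Let $\omega$ and $\sigma$ be weights and let $\psi:\R^n\to\R^m$ be smooth. Then $C_\psi(\Sc_{[\omega]}(\R^m))\subset\Sc_{[\sigma]}(\R^n)$ if, and only if, (A) and (B) hold. In that case $C_\psi$ is continuous.
\end{theorem}
\begin{proof}
Necessity is Proposition \ref{prop:nec}. For the converse we apply Proposition \ref{prop:suf}. In the Beurling case, given $\mu'$, we take $\mu=L\mu'$, then $\lambda$ from (B), and $\nu=\lambda+C_0\mu'$. In the Roumieu case, given $\nu$, we take $\lambda=\nu/2$, then $\mu$ from (B), and $\mu'=\min(\mu/L,\nu/(2C_0))$.
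\end{proof}

\begin{corollary}\label{cor:suf}
Assume (A) and $N_\psi(j,s)\le\max(\Phi(s),\tau_j)$ for all $j\in\N$ and $s\ge1$. Assume also that $\sigma(\Phi(s))\le C_1(1+\omega(s))$ and $\sigma(\tau_j)=o(j)$ [Roumieu: $O(j)$]. Then (\ref{eq:incl}) holds.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:W}(i),(iv), inequality (\ref{eq:B}) holds with $\lambda=C_1\mu$ for every $\mu$ [every small $\mu$].
\end{proof}

\section{Gevrey and logarithmic weights}

For Gevrey weights the parameters $j$ and $s$ can be eliminated. Given $d$ and $d'$, we put
$$
\kappa_\ell:=(d'-d)+(d'-1)(\ell-1)=(d'-1)\ell+1-d,\qquad\ell\in\N.
$$

\begin{theorem}\label{th:gevrey}
Let $d,d'>\frac12$. Then $C_\psi(\Sigma_d(\R^m))\subset\Sigma_{d'}(\R^n)$ if, and only if,
\begin{itemize}
\item[(a)] $|x|\le C_0\la\psi(x)\ra^{d'/d}$ for some $C_0$ and all $x$, and
\item[(b)] for every $h>0$ there is $C\ge1$ such that, for all $x$ and all $\alpha$ with $\ell=|\alpha|\ge1$,
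$$
\frac{|\partial^\alpha\psi(x)|}{\alpha!}\le\begin{cases}Ch^\ell\big(C\la\psi(x)\ra^{1/d}+\ell\big)^{\kappa_\ell}&\mbox{if }\kappa_\ell\ge0,\\[2pt]0&\mbox{if }\kappa_\ell<0.\end{cases}
$$
\end{itemize}
For $d,d'\ge\frac12$, the inclusion $C_\psi(\Sc_d(\R^m))\subset\Sc_{d'}(\R^n)$ is characterized in the same way, with ``for some $h>0$'' in (b).
\end{theorem}
\begin{proof}
Let $\omega(t)=\max(0,t^{1/d}-1)$ and $\sigma(t)=\max(0,t^{1/d'}-1)$. Then (A) is (a). For $j\ge\mu/d'$ we have
$$
W_{\sigma,\mu}(j)=e^\mu(hj^{d'})^j,\qquad h=\big(d'/(e\mu)\big)^{d'}.
$$
We write $a=|\partial^\alpha\psi(x)|/\alpha!$, $R=\la\psi(x)\ra^{1/d}$ and $s=T^d$. By (\ref{eq:pointwise}), condition (B) says that for every $h$ there are $\lambda,c>0$ [for every $\lambda$ there are $h,c>0$] such that, for all $x$ and $\alpha\ne0$,
\begin{equation}\label{eq:G}
a\le jT^{-d}\Big(hj^{d'-1}e^{(\lambda T+c)/j}\Big)^\ell,\qquad j\ge\ell,\ T\ge R.
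\end{equation}

Assume (\ref{eq:G}). We take $K=1+\lambda+c$ and $j=\lfloor KT\rfloor+\ell$. Then $KT\le j\le KT+\ell\le(K+1)\ell T$, and so
$$
a\le(eh)^\ell(j/T)^dj^{\kappa_\ell}\le(K+1)^d(e^{d+1}h)^\ell j^{\kappa_\ell}.
$$
If $\kappa_\ell<0$ we let $T\to\infty$ and get $a=0$. Otherwise we take $T=R$. This proves (b).

Conversely, assume (b). Only the case $\kappa_\ell\ge0$ needs an argument. Let $j\ge\ell$, $T\ge R$ and $D=C^2$, so that $D\ge\max(C,C^{1/d})$. We have
$$
CR+\ell\le j(1+DT/j),\qquad C(T/j)^d\le(1+DT/j)^d,\qquad\kappa_\ell+d\le d'\ell.
$$
Hence
\begin{align*}
a&\le jT^{-d}(hj^{d'-1})^\ell\,C(T/j)^d(1+DT/j)^{\kappa_\ell}\\
&\le jT^{-d}\Big(hj^{d'-1}(1+DT/j)^{d'}\Big)^\ell.
\end{align*}
In the Beurling case this gives (\ref{eq:G}) with $\lambda=d'D$. In the Roumieu case, for every $\lambda>0$ there is $A$ such that $(1+Dt)^{d'}\le Ae^{\lambda t}$ for $t\ge0$, and (\ref{eq:G}) holds with $Ah$ in place of $h$.
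\end{proof}

In particular, there are no symbols when $d'<d$, all symbols are polynomials when $d'<1$, and every symbol for the Beurling classes is a symbol for the corresponding Roumieu classes.

\begin{corollary}\label{cor:self}
\begin{itemize}
\item[(i)] Let $d\ge1$. Then $C_\psi(\Sigma_d(\R^m))\subset\Sigma_d(\R^n)$ if, and only if, $|x|=O(\la\psi(x)\ra)$ and for every $h>0$ there is $C\ge1$ such that
$$
|\partial^\alpha\psi(x)|\le Ch^{|\alpha|}\alpha!\big(C\la x\ra^{1/d}+|\alpha|\big)^{(d-1)(|\alpha|-1)},\qquad x\in\R^n,\ \alpha\neq0.
$$
The same is true for $\Sc_d$ with ``for some $h>0$''. In both cases every symbol satisfies
\begin{equation}\label{eq:sharp}
|\partial^\alpha\psi(x)|\le C_\alpha\la x\ra^{(|\alpha|-1)(1-\frac1d)},\qquad\alpha\ne0.
\end{equation}
\item[(ii)] The symbols for $\Sigma_d$, $\frac12<d<1$, and for $\Sc_d$, $\frac12\le d<1$, are the injective affine maps.
\end{itemize}
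\end{corollary}
\begin{proof}
Here $\kappa_\ell=(d-1)(\ell-1)$. The conditions of Theorem \ref{th:gevrey}, as well as those in (i), imply that $\psi'$ is bounded and that $\la\psi(x)\ra$ and $\la x\ra$ are comparable. This gives (i). If $d<1$, then $\kappa_1=0$ and $\kappa_\ell<0$ for $\ell\ge2$. So (b) means that $\psi$ is affine, and then (a) means that it is injective.
\end{proof}

\begin{remark}
For $d>1$, Ariza \cite[Section 3]{ariza} proves that
$$
\psi(x)=\int_0^x\Big(1+\sin\big((1+t^2)^{1-\frac1{2d}}\big)\Big)\,dt
$$
is a symbol for $\Sigma_d(\R)$, and that for each $\ell\ge2$ the function $|\psi^{(\ell)}(x)|$ is comparable to $x^{(\ell-1)(1-\frac1d)}$ along a sequence tending to infinity. Thus all the exponents in (\ref{eq:sharp}) are attained.

The rigidity in (ii) fails for $d\ge1$, even among entire functions, since $2x+\sin x$ satisfies the conditions in (i). In particular, Corollary 3.10 in the arXiv version of \cite{afg} needs an additional hypothesis.
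\end{remark}

The next result replaces the sufficient condition of \cite[Corollary 4.5]{afg}, in which the power of $\la\psi(x)\ra$ does not depend on the order of the derivative, by a necessary and sufficient one.

\begin{corollary}\label{cor:logw}
Let $\omega(t)=(\log\la t\ra)^p$ with $p>1$, and let $q=p/(p-1)$. Then $C_\psi(\Sc_{[\omega]}(\R^m))\subset\Sc_{[\omega]}(\R^n)$ if, and only if, for every $\varepsilon>0$ [Roumieu: for some $\varepsilon>0$] there is $C\ge1$ such that
$$
|x|\le C\la\psi(x)\ra^C,\qquad|\partial^\alpha\psi(x)|\le Ce^{\varepsilon|\alpha|^q}\la\psi(x)\ra^{C|\alpha|},\qquad x\in\R^n,\ \alpha\ne0.
$$
\end{corollary}
\begin{proof}
The first inequality is (A). We have $W_{\omega,\mu}(j)=e^{\varepsilon j^q}$ with $\varepsilon=\frac1q(p\mu)^{1-q}$. So (B) says that for every $\varepsilon$ there are $\lambda,c>0$ [for every $\lambda$ there are $\varepsilon,c>0$] such that
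\begin{equation}\label{eq:logB}
j\log N_\psi(j,e^v)\le\varepsilon j^q+\lambda v^p+c,\qquad j\in\N,\ v\ge0.
\end{equation}
Assume this, and take $\ell=|\alpha|$, $v=\log\la\psi(x)\ra$ and $j=\ell+\lfloor v^{p-1}\rfloor$. Then $\alpha!\le j^{\ell-1}$, $v^p\le jv$ and $j^{q-1}\le2^{q-1}(\ell^{q-1}+v)$. Therefore
$$
\log|\partial^\alpha\psi(x)|\le\ell\log N_\psi(j,e^v)\le2^{q-1}\varepsilon\ell^q+(2^{q-1}\varepsilon+\lambda)\ell v+c\ell.
$$
Since $c\ell-\varepsilon\ell^q$ is bounded above, the second inequality of the statement follows.

Conversely, that inequality gives
$$
j\log N_\psi(j,e^v)\le\varepsilon j^q+j\log(Cj)+(C+1)jv,
$$
and $j\log(Cj)-\varepsilon j^q$ is bounded above. By Young's inequality, $(C+1)jv\le\varepsilon'j^q+\lambda v^p$, where either $\varepsilon'>0$ or $\lambda>0$ can be prescribed. This proves (\ref{eq:logB}) with the required quantifiers.
\end{proof}

\section{Bounded derivatives and polynomial symbols}

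We now determine the weights to which \cite[Theorem 3.9]{afg} extends.

\begin{theorem}\label{th:bounded}
For a weight $\omega$ the following are equivalent.
\begin{itemize}
\item[(1)] $\displaystyle\limsup_{t\to\infty}\omega(2t)/\omega(t)>1$, that is, $\omega$ is not slowly varying.
\item[(2)] For all $n$ and $m$, every smooth $\psi$ with $C_\psi(\Sc_{[\omega]}(\R^m))\subset\Sc_{[\omega]}(\R^n)$ has bounded derivative.
\item[(3)] Statement (2) holds for $n=m=1$.
\end{itemize}
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$. Let $1+\delta$ be the upper limit in (1). By (w3),
$$
\omega(2^kt)-\omega(t)\ge k\big(\omega(2t)-\omega(t)\big),
$$
so $\limsup_{t\to\infty}\omega(2^kt)/\omega(t)\ge1+k\delta$ for every $k\in\N$. If $|\psi'(x)|\ge2^k$ at some point, then Corollary \ref{cor:first} gives $\omega(2^ks)\le C(1+\omega(s))$ for all large $s$. Hence $1+k\delta\le C$, which bounds $k$.

$(2)\Rightarrow(3)$ is trivial.

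$(3)\Rightarrow(1)$. Suppose that $\omega(2t)/\omega(t)\to1$. Then $\omega(t)=o(t)$, and we can choose $x_1=1$ and $x_{k+1}\ge x_k+1$ such that $\omega(kt)\le2\omega(t)$ for $t\ge x_k$. Let $H(s)$ be the number of indices $k$ with $x_k\le s$. Then $H(s)\ge1$ and $\omega(sH(s))\le2\omega(s)$ for $s\ge1$. We define
$$
b(z)=1+\sum_{k=1}^\infty\frac1{1+e^{x_k-z}},\qquad\psi(x)=\int_0^xb(t)\,dt.
$$
For $|\im z|<\pi/2$ the $k$th term has modulus at most $\min(1,e^{\re z-x_k})$, so $b$ is holomorphic in this strip. On the real line $b\ge1$, and $b(x)\to\infty$ as $x\to+\infty$. Thus $\psi'$ is unbounded, and $|\psi(x)|\ge|x|$, which gives (A).

If $s\ge\la\psi(x)\ra$ and $|z-x|\le1$, then
$$
|b(z)|\le1+H(s)+\sum_{x_k>s}e^{s+1-x_k}\le7H(s).
$$
Cauchy's inequalities give $|\psi^{(\ell)}(x)|\le7H(s)\,\ell!$ for $\ell\ge1$, and therefore $N_\psi(j,s)\le\max(7sH(s),j)$. By Corollary \ref{cor:suf}, $\psi$ is a symbol, so (3) fails.
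\end{proof}

Condition (A) forces every symbol to be a proper map. For a proper polynomial map $\psi:\R^n\to\R^m$ we put
$$
G(s):=\sup\big\{|x|+s|\psi'(x)|:\ |\psi(x)|\le s\big\}.
$$
For large $s$ this function is finite and semialgebraic, and $G(s)\ge cs$ with $c>0$ because $\psi$ is not constant. By the Tarski-Seidenberg theorem, a semialgebraic function that is finite and positive near infinity is asymptotic to a positive multiple of a rational power \cite[Appendix A.2]{hormander}. Hence there are $A>0$ and a rational number $\theta(\psi)\ge1$ such that
$$
G(s)=As^{\theta(\psi)}(1+o(1)),\qquad s\to\infty.
$$

\begin{theorem}\label{th:poly}
Let $\omega$ and $\sigma$ be weights and let $\psi:\R^n\to\R^m$ be a polynomial map. Then $C_\psi(\Sc_{[\omega]}(\R^m))\subset\Sc_{[\sigma]}(\R^n)$ if, and only if, $\psi$ is proper and
$$
\sigma\big(t^{\theta(\psi)}\big)=O(\omega(t)),\qquad t\to\infty.
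$$
\end{theorem}
\begin{proof}
We write $\theta=\theta(\psi)$. If the inclusion holds, then (A), Corollary \ref{cor:first} and (w1) give $\sigma(G(s))=O(\omega(s))$. Hence $\sigma(s^\theta)=O(\omega(s))$.

For the converse, there is $C$ such that $|x|+s|\psi'(x)|\le Cs^\theta$ whenever $s\ge\la\psi(x)\ra$. This gives (A). Now fix $x$ and $s\ge\la\psi(x)\ra$, and put $r=cs^{2-\theta}$, where $c>0$ is a small constant independent of $x$ and $s$. On the set $\{|\psi|\le2s\}$ we have $|\psi'|\le C(2s)^{\theta-1}$. So, along a segment of length $r$ issuing from $x$, the map $\psi$ varies by at most $s/2$ as long as the segment stays in that set. Therefore the segment never leaves it.

The polynomial $v\mapsto\psi(x+rv)$ is thus bounded by $2s$ on the unit ball. All norms on the polynomials of degree at most $\deg\psi$ are equivalent, and so
$$
\frac{|\partial^\alpha\psi(x)|}{\alpha!}\le C_1s^{1+\ell(\theta-2)},\qquad\ell=|\alpha|\ge1,\ s\ge\la\psi(x)\ra,
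$$
with $C_1\ge1$ depending only on $\psi$. If the exponent is negative, letting $s\to\infty$ shows that $\partial^\alpha\psi(x)=0$. Otherwise, with $t=\max(s,\sqrt j)$,
$$
s\,j^{\ell-1}\frac{|\partial^\alpha\psi(x)|}{\alpha!}\le C_1t^{2+\ell(\theta-2)+2(\ell-1)}=C_1t^{\ell\theta}.
$$
Consequently $N_\psi(j,s)\le\max(C_1s^\theta,C_1j^{\theta/2})$. Since $\sigma(C_1j^{\theta/2})=O(\omega(\sqrt j))$, condition (w4) shows that Corollary \ref{cor:suf} applies.
\end{proof}

\begin{corollary}\label{cor:poly}
Let $\psi:\R\to\R$ be a polynomial of degree $k\ge1$. Then $C_\psi(\Sc_{[\omega]}(\R))\subset\Sc_{[\sigma]}(\R)$ if, and only if, $\sigma(t^{2-\frac1k})=O(\omega(t))$. In particular, the inclusion always holds for $\sigma(t)=\omega(t^{1/2})$.
\end{corollary}
\begin{proof}
$G(s)$ is comparable to $s^{\frac1k}+s^{2-\frac1k}$.
\end{proof}

In \cite[Theorem 4.4]{afg} the last assertion is proved for subadditive weights, while for general weights $\omega(t^{1/3})$ is obtained there. The negative result \cite[Theorem 3.5]{afg} requires strong weights and, for a polynomial of degree $k\ge2$, that $\omega(t)=o(\sigma(t^{2-\frac1k}))$.

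\begin{example}
In two variables no single index works for all polynomial symbols. For the automorphism $\psi(x_1,x_2)=(x_1,x_2+x_1^k)$, $k\in\N$, we have $\theta(\psi)=k$. So $C_\psi(\Sigma_d(\R^2))\subset\Sigma_{d'}(\R^2)$ exactly when $d'\ge kd$.
\end{example}

\begin{remark}
Let $\psi:\R\to\R$ be a polynomial of degree at least two without fixed points, and let $\psi_k$ be its $k$th iterate. It is proved in \cite[Section 3]{afg2} that $(C_{\psi_k})_k$ is equicontinuous from $\Sigma_d(\R)$ to $\Sigma_{ad}(\R)$ for $d>1$ and $a>2$. The case $a=2$ is left open there, and the answer is negative.

Indeed, for fixed weights and dimensions, the constant in Corollary \ref{cor:first} depends only on the constants in (\ref{eq:cont}). So equicontinuity for $a=2$ would give $|\psi_k'(x)|\le C\la\psi_k(x)\ra$ with $C$ independent of $k$. But for large $|x|$ we have $|\psi(x)|\ge|x|$ and $|x\psi'(x)|\ge\frac32|\psi(x)|$. The chain rule then gives $|x\psi_k'(x)|\ge(\frac32)^k|\psi_k(x)|$ for all $k$, a contradiction.
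\end{remark}

\end{document}
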